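\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bDel}{\bar{\Delta}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Optimal Change-Point Estimation by the Lasso]{The Lasso Locates a
Change-Point in High-Dimensional Regression at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

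\begin{abstract}
Lee, Seo and Shin proposed a Lasso estimator for a regression whose
coefficients change at an unknown threshold. With $n$ observations and $s$
relevant regressors among $M$, they bounded the threshold error by a multiple
of $s\log M/n$. For sub-Gaussian random designs that satisfy an overlap
condition, we show that the same estimator has the classical error
$\sigma^2/(n\Delta^2)$, where $\sigma$ is the noise level and $\Delta\le\sigma$
is the size of the jump. No restricted eigenvalue condition, second step or
sample splitting is needed. It suffices that the prediction rate of the Lasso be
a small multiple of $\Delta^2$, apart from a logarithmic side condition when
unbounded regressors are standardized. This range is optimal. When the ratio
tends to zero, the estimator has the limit law it would have with known
coefficients. For fixed designs we find a discontinuous phase transition. The
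minimax rate is $\sigma^2/(n\Delta^2)$ above
$\Delta\asymp\sigma s\sqrt{\log M/n}$ and is $s\log M$ times larger below it,
and the Lasso attains both rates.

\medskip
\noindent\textsc{Key words.} Change-point, exchangeability, Lasso, minimax
rate, oracle property, threshold regression.
\end{abstract}

\maketitle

\section{Introduction}

The Lasso of \citet{Tib} is usually analyzed under a restricted eigenvalue
condition, and its error bounds grow with the sparsity and with the logarithm
of the dimension. See \citet{BRT} and the monograph of \citet{BvdG}. In this
paper, we show that both the condition and these factors can be removed when
the quantity of interest is the location of a change in the coefficients.

The model is
\begin{equation}\label{model}
Y_i=X_i'\beta_0+X_i'\delta_0 1\{Q_i<\tau_0\}+U_i,\qquad i=1,\dots,n,
\end{equation}
where $X_i\in\mathbb R^M$, $Q_i$ is a scalar, and the errors $U_i$ are
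independent $N(0,\sigma^2)$ variables, independent of the design. The choice
$Q_i=i/n$ gives a change in time. Write $s$ for the number of nonzero entries
of $\alpha_0=(\beta_0',\delta_0')'$ and $\Delta$ for the size of the jump
$X_i'\delta_0$. In this introduction we take $\Delta\le\sigma=1$ and $M\ge n$.

\citet{LSS} estimate $(\alpha_0,\tau_0)$ by minimizing one $\ell_1$ penalized
least squares criterion. Their main result (Theorem 3) concerns a fixed design
with a uniform restricted eigenvalue condition and gives
$|\wh\tau-\tau_0|\lesssim s\log M/n$. They ask whether super-consistency of
$\wh\tau$ survives without the eigenvalue condition, and they leave minimax
lower bounds open. In fixed dimension the rate is $1/(n\Delta^2)$
\citep{Chan,Bai,Hansen}.

Later work developed faster algorithms and treated several changes
\citep{KJF,WZLW,RWWWY}. \citet{CL} determine the detection boundary and propose
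covariance scanning methods that allow singular designs. The results closest to
ours recover the classical rate and limit law by estimating the change-point a
second time, with the coefficients held at preliminary estimates. \citet{LLSS}
do this for quantile regression with a fixed jump, when $s^4\ll n$ up to
logarithms. For mean regression, \citet{XWZY} and \citet{LWR} obtain the rate
$1/(n\Delta^2)$ when
\begin{equation}\label{old}
n\Delta^2\gg s^2\log^3M .
\end{equation}
These three papers assume eigenvalue or compatibility conditions. Consistency
needs only $n\Delta^2\gg s\log M$. In the discussion of their Assumption~4,
\citet{XWZY} conjecture that the stronger condition is necessary for inference,
specifically for tightness of their refined estimator.

We prove three things about the original one-step estimator. First, for a class
of random designs that includes independent and identically distributed
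(i.i.d.) sub-Gaussian regressors and jointly Gaussian $(X_i,Q_i)$, it has error
of order $1/(n\Delta^2)$, with an exponential tail, as soon as
\begin{equation}\label{new}
\Delta^2\ \ge\ C\min\Big\{\frac{s\log M}{\kappa^2n},\
|\alpha_0|_1\sqrt{\frac{\log M}{n}}\Big\}+C\,\frac{\log M}{n}.
\end{equation}
Here $\kappa$ is a compatibility constant, and it may be zero. (One further
condition is needed when unbounded regressors are standardized by their sample
norms; see \eqref{eta}.) For these designs, this answers the question of
\citet{LSS}. The range \eqref{new} cannot be enlarged beyond constants.

Second, when the ratio of the two sides of \eqref{new} diverges, $\wh\tau$ is
asymptotically equivalent to the estimator that knows $\alpha_0$, and for
shrinking jumps the Lasso objective itself yields confidence sets. Thus, with
one change and independent observations, \eqref{old} is not necessary for
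inference.

Third, for fixed designs we determine the minimax rate. The factor $s\log M$
can be removed if $n\Delta^2\ge Cs^2\log M$, and no estimator can remove it if
$n\Delta^2\le cs^2\log M$.

The difficulty in the first two results is that the few observations near
$\tau_0$ are also used to fit the coefficients. Uniform bounds on the resulting
overfit lose a factor of $s$, and without an eigenvalue condition the Lasso
coefficients need not be stable. Held-out data avoid this dependence, as in
\citet{QWWZ}, but change the estimator. We show instead that a positive
fraction of the observations far from $\tau_0$ can be regarded as exact copies,
in law, of slightly modified misclassified observations. The Lasso is symmetric
in the observations of each regime, so it cannot overfit the originals more
than their copies. The total overfit of the copies is controlled by the
prediction rate.

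The ingredients of this argument have precedents. Extracting one law as a
mixture component of another is the splitting device of \citet{Num}, and
\citet{HRS} use a related coupling in online learning. Hiding each observation
among independent copies appears in \citet{SZ}. \citet{HR} use exchangeability
in a different way to build confidence sets for a change-point. Our lower
bounds use the sparse mixtures of \citet{Ver} and \citet{CG}.

Section~\ref{sec:est} defines the estimator, and Section~\ref{sec:pred} bounds
its prediction error. Section~\ref{sec:oracle} contains the main results, for
random and for fixed designs. Section~\ref{sec:lower} gives the lower bounds,
and Section~\ref{sec:concl} concludes. All proofs are in the appendices.

\subsection*{Notation}
For a vector $\gamma$, $|\gamma|_p$ is its $\ell_p$ norm, $\cM(\gamma)$ is the
number of its nonzero entries, and $\gamma_J$ is its restriction to $J$. If
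$\alpha=(\beta',\delta')'$ and $J\subset\{1,\dots,M\}$, then
$\alpha_J=(\beta_J',\delta_J')'$. For a positive semi-definite $\Sigma$, put
$|\gamma|_\Sigma=(\gamma'\Sigma\gamma)^{1/2}$. On $\mathbb R^n$ we use
$\langle x,y\rangle_n=x'y/n$ and the associated norm $\|\cdot\|_n$. For
$p=1,2$, let $\|Z\|_{\psi_p}=\inf\{t>0:\E e^{|Z/t|^p}\le2\}$. The assumptions
involve one constant $K\ge1$. Unless stated otherwise, $c$ and $C$ are positive
constants that depend only on $K$ and may change from line to line.

\section{Lasso Estimation}\label{sec:est}

Suppose that the $Q_i$ have no ties, and order the observations by $Q_i$. A
threshold $\tau$ in the search interval $[t_0,t_1]$ matters only through the
split $k=\#\{i:Q_i<\tau\}$, which ranges over a set
$\mathbb K=\{n_-,\dots,n_+\}$. Let $k_0\in\mathbb K$ be the true split. Like
\citet{LSS}, we measure thresholds on the scale $Q_i=i/n$, so that
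$|\tau-\tau_0|$ means $|k-k_0|/n$. Let
\[
W_k=\{i:k\wedge k_0<i\le k\vee k_0\}
\]
be the set of observations misclassified by $k$. We assume throughout that each
of the outer blocks $I_-=\{i\le n_-\}$ and $I_+=\{i>n_+\}$ has at least $n/K$
elements. The order within an outer block plays no role.

Let $\mathbf y=(Y_1,\dots,Y_n)'$, and let $X$ be the matrix with rows $X_i'$.
Let $\bX(k)$ be the $n\times2M$ matrix with rows $(X_i',X_i'1\{i\le k\})$ and
columns $\bX^{(j)}(k)$, and let $\bD(k)$ be the diagonal matrix with entries
$\|\bX^{(j)}(k)\|_n$. The estimator $(\wh\alpha,\wh k)$ is any minimizer over
$\mathbb R^{2M}\times\mathbb K$ of
\begin{equation}\label{crit}
L_n(\alpha,k)=\|\mathbf y-\bX(k)\alpha\|_n^2+\lambda|\bD(k)\alpha|_1,
\qquad\text{where }\ \lambda\ge24\sigma\sqrt{\frac{\log(nM)}{n}} .
\end{equation}
This is the criterion of \citet{LSS}, without their bound on the parameter
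space. When discussing rates we take $\lambda$ of the smallest order allowed,
which for $M\ge n$ is the order they use. We write
$\wh f=\bX(\wh k)\wh\alpha$ and $f_0=\bX(k_0)\alpha_0$. All results also hold
for the \emph{plain penalty}, in which $\bD(k)$ is replaced by $K$ times the
identity.

\section{Prediction Consistency of the Lasso Estimator}\label{sec:pred}

This section prepares for the main results with an oracle inequality of the
usual kind.

\begin{assm}[Random Design]\label{a:random}
The $X_i$ are independent, with a common law $\mu_-$ on $I_-$ and a common law
$\mu_+$ on $I_+$. There is a positive semi-definite matrix $\Sigma$ with unit
diagonal for which the following hold.

(i) For every $\gamma\in\mathbb R^M$,
$\|X_i'\gamma\|_{\psi_2}\le K|\gamma|_\Sigma$ for all $i$, and
$\E(X_i'\gamma)^2\ge|\gamma|_\Sigma^2/K$ for $i\in I_-\cup I_+$.

(ii) The jump size $\Delta=|\delta_0|_\Sigma$ satisfies
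$\Delta^2\le\sigma^2n/\log n$, and
$\sum_{i\in W_k}\E(X_i'\delta_0)^2\ge|W_k|\Delta^2/K$ for all $k\in\mathbb K$.
\end{assm}

Nothing is assumed about the eigenvalues of $\Sigma$, which may have any rank.
Part (ii) says that the regression function jumps at $\tau_0$ unless
$\Delta=0$. Its second inequality follows from (i) if the $X_i$ are i.i.d.

Let $c_0$ be the constant, depending only on $K$, that is fixed in
Appendix~\ref{app:pred}. Define
\begin{align*}
\kappa(J)&=\inf\Big\{\frac{|J|^{1/2}|\gamma|_\Sigma}{|\gamma_J|_1}:
\gamma\ne0,\ |\gamma|_1\le c_0|\gamma_J|_1\Big\},\\
R&=\lambda^2+\min_{J\subset\{1,\dots,M\}}
\Big\{\lambda|(\alpha_0)_{J^c}|_1+\frac{\lambda^2|J|}{\kappa^2(J)}\Big\},
\end{align*}
where the last fraction is $0$ if $J$ is empty and $\infty$ if $\kappa(J)=0$.
The empty set gives $R\le\lambda^2+\lambda|\alpha_0|_1$ for every $\Sigma$. The
union $J_0$ of the supports of $\beta_0$ and $\delta_0$ gives
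$R\le\lambda^2+s\lambda^2/\kappa^2(J_0)$.

\begin{thm}\label{t:pred}
Let Assumption~\ref{a:random} hold and let $R\le c\sigma^2$. Then, with
probability at least $1-Cn^{-3}$,
\[
\|\wh f-f_0\|_n^2+|\wh\beta-\beta_0|_\Sigma^2+|\wh\delta-\delta_0|_\Sigma^2
+\lambda|\wh\alpha-\alpha_0|_1\le CR .
\]
\end{thm}

No lower bound on $\Delta$ is required, so one statement covers absent, weak
and strong threshold effects.

\section{Oracle Inequalities for the Threshold}\label{sec:oracle}

\subsection{Case I. Random Design}\label{sec:random}

The next assumption says that, apart from a bounded number of directions, the
regressors do not reveal that an observation lies in the search interval.

\begin{assm}[Overlap]\label{a:overlap}
There is a linear map $\Pi$ on $\mathbb R^M$, with kernel of dimension at most
$K$, such that for $n_-<i\le n_+$, both signs and all Borel sets $A$,
\[
\PP(\Pi X_i\in A)\le K\mu_\pm\{x:\Pi x\in A\}.
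\]
\end{assm}

This is automatic if the $X_i$ are i.i.d.\ and $Q_i=i/n$. If the pairs
$(X_i,Q_i)$ are i.i.d., we apply the assumptions conditionally on the values
$(Q_i\vee t_0)\wedge t_1$, leaving the outer blocks unsorted. Then $\mu_-$ and
$\mu_+$ are the laws of $X_i$ given $Q_i<t_0$ and given $Q_i\ge t_1$.
Assumption~\ref{a:overlap} holds, for example, if $X_i-g(Q_i)$ is independent
of $Q_i$ for some function $g$ with values in a subspace of dimension at most
$K$. This covers every jointly Gaussian law, and it allows $Q_i$ to be one of
the regressors.

Let $\Delta>0$ and $\bDel=\Delta\wedge\sigma$. Put $B=0$ if $|X_{ij}|\le K$ for
all $i,j$ or if the plain penalty is used, and $B=\log M$ otherwise. Define
\begin{equation}\label{eta}
\eta=\frac{R}{\bDel^2}+\frac{BR}{\sigma^2}.
\end{equation}
The second term comes only from the random weights $\bD(k)$. The following is
our main result.

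\begin{thm}[Optimal Rate]\label{t:rate}
Let Assumptions~\ref{a:random} and~\ref{a:overlap} hold and let $\eta\le c$.
Then for every $x>0$,
\[
\PP\Big(|\wh\tau-\tau_0|\ge\frac{x\sigma^2}{n\bDel^2}\Big)\le Ce^{-cx}+Cn^{-2}.
\]
Consequently,
$\E|\wh\tau-\tau_0|\le Cn^{-1}\max\{1,\sigma^2/\Delta^2\}$.
\end{thm}

The bound does not involve $s$, $M$ or $\kappa$. For instance, take a fixed
jump and bounded regressors. Then $\E|\wh\tau-\tau_0|=O(1/n)$ for an arbitrary
$\Sigma$ if $|\alpha_0|_1^2\log(nM)/n$ is small. If $\kappa(J_0)$ is bounded
below, it is enough that $s\log(nM)/n$ be small.

We next compare $\wh k$ with the estimator that knows $\alpha_0$. Let
\[
Z_k=|\mathbf y-\bX(k)\alpha_0|_2^2-|\mathbf y-\bX(k_0)\alpha_0|_2^2,
\]
and let $\wt k$ minimize $Z_k$ over $\mathbb K$. Also define
\[
\mathrm{LR}(k)=\frac{n}{\sigma^2}
\Big\{\min_\alpha L_n(\alpha,k)-L_n(\wh\alpha,\wh k)\Big\}.
\]

\begin{thm}[Oracle Property]\label{t:limit}
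Let $n\to\infty$. Suppose that Assumptions~\ref{a:random} and~\ref{a:overlap}
hold with a fixed $K$, that $\Delta\le K\sigma$, and that $\eta\to0$. Then
\[
Z_{\wh k}=Z_{\wt k}+o_p(\sigma^2)\qquad\text{and}\qquad
\mathrm{LR}(k_0)=-Z_{\wt k}/\sigma^2+o_p(1).
\]

(i) Suppose that $\Delta/\sigma$ is bounded away from zero and that
$\sigma/|X_{k_0+i}'\delta_0|=O_p(1)$ for each fixed integer $i$. Then
$\PP(\wh k=\wt k)\to1$.

(ii) Suppose that $\Delta/\sigma\to0$ and
$\min\{k_0-n_-,n_+-k_0\}\Delta^2/\sigma^2\to\infty$. Suppose also that, for
some sequence $\Delta_0$ and each $x>0$, $\E(X_i'\delta_0)^2/\Delta_0^2\to1$
uniformly over $|i-k_0|\le x\sigma^2/\Delta^2$. Then, with $\mathbb W$ a
two-sided standard Brownian motion,
\[
\frac{\Delta_0^2}{\sigma^2}(\wh k-k_0)\to_d
\operatorname*{argmax}_{u\in\mathbb R}\Big\{\mathbb W(u)-\frac{|u|}2\Big\},
\qquad
\PP\{\mathrm{LR}(k_0)\le x\}\to(1-e^{-x/2})^2\quad(x\ge0).
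\]
\end{thm}

These are the limits found in fixed dimension by \citet{Bai} and
\citet{Hansen}. In case (ii), the set
$\{k:\mathrm{LR}(k)\le-2\log(1-\sqrt p)\}$ has asymptotic coverage $p$. Given
$\sigma$, it can be read off the objective values that the search over $k$ has
already computed. With the plain penalty, $\wh k$ minimizes the residual sum of
squares at $\wh\alpha$, so a second step of the kind used in earlier work would
have nothing to improve.

\subsection{Case II. Fixed Design}\label{sec:fixed}

We now return to the deterministic regressors of \citet{LSS}. Here
$\Delta=|\delta_0|_2$, and $s\ge1$ is any integer with $\cM(\alpha_0)\le s$.

\begin{assm}[Fixed Design of Order $m$]\label{a:fixed}
(i) If $\cM(\gamma)\le m$, then $\|X\gamma\|_n^2\le K|\gamma|_2^2$ and
$n^{-1}\sum_{i\in I_\pm}(X_i'\gamma)^2\ge|\gamma|_2^2/K$ for both signs.

(ii) $\sum_{i\in W_k}X_{ij}^2\le K|W_k|$ for all $j\le M$ and $k\in\mathbb K$.

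(iii) $|W_k|\Delta^2/K\le\sum_{i\in W_k}(X_i'\delta_0)^2\le K|W_k|\Delta^2$ for
all $k\in\mathbb K$.
\end{assm}

Part (i) is a sparse eigenvalue condition. It is of the kind that \citet{LSS}
give as sufficient for their restricted eigenvalue condition, and is stronger
than the latter. Part (ii) is their smoothness assumption. Part (iii)
corresponds to their second moment assumption and to the special case
$\alpha=\alpha_0$ of their identifiability assumption.

\begin{thm}\label{t:fixed}
There is $C_0$, depending only on $K$, such that the following hold under
Assumption~\ref{a:fixed} with $m\ge C_0s$.

(i) For every $\Delta\ge0$, with probability at least $1-Cn^{-3}$,
\[
\|\wh f-f_0\|_n^2+\lambda|\wh\alpha-\alpha_0|_1+\Delta^2|\wh\tau-\tau_0|
\le Cs\lambda^2,\qquad \cM(\wh\alpha)\le Cs .
\]

(ii) If $\Delta\ge C_0s\lambda$, then for every $x>0$,
\[
\PP\Big(|\wh\tau-\tau_0|\ge\frac{x\sigma^2}{n\Delta^2}\Big)\le Ce^{-cx}+Cn^{-2}.
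\]
\end{thm}

Part (i) gives the four inequalities of Theorem 3 of \citet{LSS} without their
Assumption~6. That assumption requires $s\lambda|\delta_0|_1\lesssim\Delta^2$,
and hence $s\lambda\lesssim\Delta$. Up to constants, therefore, their theorem
applies only in the range where part (ii) improves it by the factor $s\log M$.

\section{Minimax Lower Bounds}\label{sec:lower}

Even if $\alpha_0$ is known, the Kullback--Leibler divergence between the
splits $k$ and $k_0$ is at most $C|k-k_0|\Delta^2/\sigma^2$. By the classical
two-point argument, the rate $\sigma^2/(n\Delta^2)$ cannot be improved when
$\Delta\le\sigma$ and $n_+-n_-\ge\sigma^2/\Delta^2$. The next theorem shows
that the ranges in which we obtain this rate cannot be improved either. Put
$\lambda_0=\sigma\sqrt{\log M/n}$.

\begin{thm}\label{t:lower}
Let $n$ be a multiple of $4$, $n_-=n/4$ and $n_+=3n/4$. Let $M$ exceed an
absolute constant and let $3\le s\le M^{1/3}$.

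(i) Let the $X_i$ be i.i.d.\ $N(0,I_M)$ and let
$0<\Delta^2\le s\lambda_0^2/15$. For every estimator $\check\tau$ there is
$(\alpha_0,k_0)$ with $\cM(\alpha_0)\le s$, $|\delta_0|_2=\Delta$ and
$|\alpha_0|_1\le2\sqrt s\Delta$ such that
\[
\PP(|\check\tau-\tau_0|\ge1/4)\ge1/3 .
\]

(ii) There is an absolute constant $K$ with the following property. For each
$C_0\ge1$ there is $c>0$ such that, if $s\log M\le cn$ and
$0<\Delta\le cs\lambda_0$, then for some fixed design $X$,
\[
\inf_{\check\tau}\sup_{(\alpha_0,k_0)}
\PP\Big(|\check\tau-\tau_0|\ge
c\min\Big\{1,\frac{s\lambda_0^2}{\Delta^2}\Big\}\Big)\ge\frac13 .
\]
The supremum is over parameters with $\cM(\alpha_0)\le s$ and
$|\delta_0|_2=\Delta$ that satisfy Assumption~\ref{a:fixed} with
$m=\lceil C_0s\rceil$.
\end{thm}

Suppose that $M\ge n$, so that $\lambda\asymp\lambda_0$. At
$\Delta^2=s\lambda_0^2/15$, both $s\lambda^2$ and $\lambda|\alpha_0|_1$ are
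$O(\Delta^2)$ in part (i), and yet no estimator is consistent. So the condition
$R\le c\Delta^2$ in Theorem~\ref{t:rate} is sharp up to a constant, for both
forms of $R$. For $\Delta\le\sigma$, the minimax rates for $\tau_0$ are as
follows. In the first row the upper bound is for the plain penalty.
\[
\begin{array}{l|ccc}
 &\ \Delta\le c\sqrt s\lambda\ &\ C\sqrt s\lambda\le\Delta\le cs\lambda\
 &\ \Delta\ge Cs\lambda\ \\ \hline
\text{random design}&1&\sigma^2/(n\Delta^2)&\sigma^2/(n\Delta^2)\\
\text{fixed design}&1&\sigma^2s\log M/(n\Delta^2)&\sigma^2/(n\Delta^2)
\end{array}
\]

\begin{rem}
Lemma 4 in the arXiv version of \citet{RWWWY} asserts a lower bound of order
$s\sigma^2/(n\Delta^2)$ for Gaussian designs. The factor $s$ cannot be present
in the range of Theorem~\ref{t:rate}. The results of \citet{XWZY} already point
to this under \eqref{old}.
\end{rem}

\section{Conclusions}\label{sec:concl}

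For the random designs considered here, a Lasso that predicts well relative to
the jump locates the threshold as accurately as if the coefficients were known.
For fixed designs the jump must be $\sqrt s$ times larger, and this cost is
unavoidable.

Some questions remain. We do not know whether Assumption~\ref{a:overlap} can be
dropped, or whether the term $BR/\sigma^2$ in \eqref{eta} is needed for the
weighted penalty. The lower bounds cover only $s\le M^{1/3}$. We have also not
treated several changes or dependent observations, both of which \citet{XWZY}
allow.

\appendix
\section*{Appendices}

Dividing $\mathbf y$, $\alpha$ and $\lambda$ by $\sigma$, we assume that
$\sigma=1$. Let $a_i=X_i'\delta_0$. For $\alpha=(\beta',\delta')'$, write
\[
v=\alpha-\alpha_0,\qquad v_+=\beta-\beta_0,\qquad v_-=v_++\delta-\delta_0 .
\]
Thus $v_-$ and $v_+$ are the coefficient errors in the two regimes, and
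$|v_\pm|_1\le|v|_1$. Let $w_j(k)$ be the diagonal entries of $\bD(k)$, and put
\[
P_k=n\lambda\{|\bD(k)\alpha_0|_1-|\bD(k_0)\alpha_0|_1\},\qquad
\mathbf a_k=\{\bX(k)-\bX(k_0)\}\alpha_0 .
\]
If all weights are at least $c$, then, because
$|\sqrt x-\sqrt y|=|x-y|/(\sqrt x+\sqrt y)$,
\begin{equation}\label{pen}
n\big||\bD(k)\alpha|_1-|\bD(k_0)\alpha|_1\big|
\le C\sum_{j\le M}|\delta_j|\sum_{i\in W_k}X_{ij}^2 .
\end{equation}
Let $\mathbb A$ be the event that $|\langle U,x\rangle_n|\le\lambda\|x\|_n/8$
for each of the at most $3nM$ vectors $x=\bX^{(j)}(k)$ and $x=\mathbf a_k$. By
\eqref{crit} and the Gaussian tail bound, $\PP(\mathbb A^c)\le6n^{-3}$.

We use Bernstein's inequality in the following form. Let $S_j$ be the partial
sums of $h$ independent centered variables with $\psi_1$ norm at most $b$. Then
$\E e^{yS_h}\le e^{Chb^2y^2}$ for $|y|\le c/b$, and
\[
\PP\big(\max_j|S_j|>x\big)\le2\exp\big(-c\min\{x^2/(hb^2),\,x/b\}\big).
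\]

\section{Proofs for Section \ref{sec:pred}}\label{app:pred}

The first lemma is deterministic and serves both designs. It follows the
argument of \citet{BRT}. Let $X_\pm$ be $X$ with the rows outside $I_\pm$ set
to zero.

\begin{lem}[Basic Inequality]\label{l:basic}
Let $K_1\ge1$, $\nu\ge0$ and $0\le k_*\le n$, and define $R$ with
$c_0=16K_1^2$. Suppose that, for all $j$, $k$ and $\gamma$,
\begin{gather}
K_1^{-1}\vee\|\bX^{(j)}(k)\|_n\le w_j(k)\le K_1,\label{D1}\\
\|X\gamma\|_n\le K_1(|\gamma|_\Sigma+\nu|\gamma|_1),\qquad
|\gamma|_\Sigma\le K_1(\|X_\pm\gamma\|_n+\nu|\gamma|_1),\label{D2}\\
|P_k|\le K_1\lambda|\delta_0|_1(|W_k|+k_*),\qquad
\sum_{i\in W_k}a_i^2\ge\frac{\Delta^2(|W_k|-k_*)}{K_1},\qquad
\frac{\Delta k_*}{n}\le K_1\sqrt R.\label{D3}
\end{gather}
Then
\begin{equation}\label{delta}
\lambda|\delta_0|_1\le2R+2\sqrt R\,\Delta .
\end{equation}
If also $\nu^2R\le c\lambda^2$, then on $\mathbb A$ every $(\alpha,k)$ with
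$L_n(\alpha,k)\le L_n(\alpha_0,k_0)$ satisfies
\[
\|\bX(k)\alpha-f_0\|_n^2+|v_-|_\Sigma^2+|v_+|_\Sigma^2+\lambda|v|_1\le CR,
\qquad \Delta^2(|W_k|-2k_*)\le CnR .
\]
Here $c$ and $C$ depend only on $K_1$.
\end{lem}

\begin{proof}
Let $J$ attain the minimum in the definition of $R$. Distinguishing whether or
not $|\gamma|_1\le c_0|\gamma_J|_1$, we get
\begin{equation}\label{cone}
\lambda|\gamma_J|_1\le\sqrt R\,|\gamma|_\Sigma+\lambda|\gamma|_1/c_0
\qquad\text{for all }\gamma\in\mathbb R^M.
\end{equation}
Taking $\gamma=\delta_0$ and using $\lambda|(\delta_0)_{J^c}|_1\le R$ gives
\eqref{delta}.

Write $\bD=\bD(k)$ and $p=\|\bX(k)\alpha-f_0\|_n$. Since
$\bX(k)\alpha-f_0=\bX(k)v+\mathbf a_k$, we have
$\|\mathbf a_k\|_n\le p+|\bD v|_1$. Hence on $\mathbb A$,
\[
2\langle U,\bX(k)\alpha-f_0\rangle_n\le\lambda|\bD v|_1/2+\lambda p/4 .
\]
Coordinate by coordinate,
$|\bD\alpha_0|_1-|\bD\alpha|_1\le-|\bD v|_1+2|\bD v_J|_1+2|\bD(\alpha_0)_{J^c}|_1$.
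Insert both bounds in $L_n(\alpha,k)\le L_n(\alpha_0,k_0)$ and use \eqref{D1}.
This gives
\[
p^2+\lambda|v|_1\le4K_1^2\big(R+\lambda|v_J|_1+|P_k|/n\big).
\]
On $I_\pm$ the vector $\bX(k)\alpha-f_0$ equals $Xv_\pm$. So \eqref{D2} gives
\begin{equation}\label{vpm}
|v_\pm|_\Sigma\le K_1(p+\nu|v|_1).
\end{equation}
Applying \eqref{cone} to $\beta-\beta_0$ and $\delta-\delta_0$ now yields
$\lambda|v_J|_1\le3K_1\sqrt R(p+\nu|v|_1)+\lambda|v|_1/c_0$. By the choice of
$c_0$ and the smallness of $\nu\sqrt R/\lambda$, the terms in $|v|_1$ can be
moved to the left. With $u=(|W_k|+k_*)/n\le2$, \eqref{D3} and \eqref{delta}
then give
\begin{equation}\label{pu}
p^2+\lambda|v|_1\le C(R+\sqrt R\,\Delta u).
\end{equation}

If $|W_k|\le2k_*$, then $\Delta u\le C\sqrt R$ by \eqref{D3}. Otherwise
$\Delta^2u\le3K_1\|\mathbf a_k\|_n^2$. By \eqref{D2} and \eqref{vpm},
$\|\mathbf a_k\|_n\le p+\|Xv_-\|_n+\|Xv_+\|_n\le C(p+\nu|v|_1)$. So \eqref{pu}
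implies
\[
\Delta^2u\le C(R+\sqrt R\,\Delta u)+C\frac{\nu^2R}{\lambda^2}(R+\Delta^2u^2).
\]
For small $c$ this gives $\Delta^2u\le CR$, and again $\Delta u\le C\sqrt R$.
The lemma follows from \eqref{pu} and \eqref{vpm}.
\end{proof}

\begin{lem}\label{l:iso}
Let $x_1,\dots,x_N$ be independent, with
$\|x_i'\gamma\|_{\psi_2}\le K_2|\gamma|_\Sigma$ for all $\gamma$, where $\Sigma$
has unit diagonal. Put $q(\gamma)=\{N^{-1}\sum_i(x_i'\gamma)^2\}^{1/2}$ and
$\nu_N=\sqrt{\log(2M)/N}$. With probability at least $1-Ce^{-cN}$,
\[
q(\gamma)\le C(|\gamma|_\Sigma+\nu_N|\gamma|_1)\qquad\text{for all }\gamma .
\]
If the $x_i$ are also i.i.d.\ with $\E(x_i'\gamma)^2\ge|\gamma|_\Sigma^2/K_2$,
the same holds with $q(\gamma)$ and $|\gamma|_\Sigma$ interchanged. The
constants depend only on $K_2$.
\end{lem}

\begin{proof}
Theorem 1.4 of \citet{LMPV} states the following. Suppose that $A$ has $N$
independent isotropic rows with sub-Gaussian norm at most $b$, and that $\Theta$
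is a bounded set. Then, with probability at least $1-e^{-y^2}$,
\[
\sup_{x\in\Theta}\big||Ax|_2-\sqrt N|x|_2\big|
\le Cb^2\big(\E\sup_{x\in\Theta}g'x+y\sup_{x\in\Theta}|x|_2\big),
\]
where $g$ is a standard Gaussian vector.

Suppose first that all $x_i$ have the same second moment matrix $\Sigma_1$, with
$c\Sigma\preceq\Sigma_1\preceq C\Sigma$. Whiten them on the range of
$\Sigma_1$. Take $y=c\sqrt N$ and
$\Theta=\{\Sigma_1^{1/2}\gamma:|\gamma|_{\Sigma_1}+C_1\nu_N|\gamma|_1\le1\}$.
The expected supremum is at most $C\sqrt N/C_1$. For large $C_1$, homogeneity
gives
\[
\big|q(\gamma)-|\gamma|_{\Sigma_1}\big|
\le(|\gamma|_{\Sigma_1}+C_1\nu_N|\gamma|_1)/2\qquad\text{for all }\gamma,
\]
which proves both claims. In general, choose independent centered Gaussian
vectors $g_i$ such that $x_i\pm g_i$ has second moment matrix $K_2^2\Sigma$.
The upper bound follows by writing $2x_i=(x_i+g_i)+(x_i-g_i)$.
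\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pred}]
Since $\lambda^2\le R\le c$, the ratio $\log(nM)/n$ is as small as we wish. We
check the conditions of Lemma~\ref{l:basic} outside an event of probability
$Cn^{-3}$.

We have $\E X_{ij}^2\le K^2\log2$ for all $i$, and $\E X_{ij}^2\ge1/K$ on $I_-$.
So Bernstein's inequality puts all column norms in $[c,K]$, which gives
\eqref{D1} for either penalty. Lemma~\ref{l:iso} gives \eqref{D2} with
$\nu=\lambda$. The variables $a_i^2$ and $\sum_j|\delta_{0j}|X_{ij}^2$ have
$\psi_1$ norms at most $C\Delta^2$ and $C|\delta_0|_1$. Bernstein's inequality,
a union bound over $k$ and \eqref{pen} give the first two parts of \eqref{D3}
with $k_*=C\log n$. The third part holds because
$\Delta\log n/n\le\sqrt{\log n/n}\le\sqrt R$.

The resulting $K_1$ depends only on $K$, and this fixes $c_0$. Now apply
Lemma~\ref{l:basic}.
\end{proof}

\section{Proofs for Section \ref{sec:random}}\label{app:random}

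Let $\mathbb B$ be the event on which $\mathbb A$ and \eqref{D1}--\eqref{D3}
hold, so that $\PP(\mathbb B^c)\le Cn^{-3}$. Let $\epsilon^2=CR$, with the
constant $C\ge1$ of Lemma~\ref{l:basic}, and define the nonrandom compact convex
set
\[
\cV=\{\alpha:\ |v_-|_\Sigma\le\epsilon,\ |v_+|_\Sigma\le\epsilon,\
\lambda|v|_1\le\epsilon^2\}.
\]
On $\mathbb B$, this set contains $\wh\alpha$ and every minimizer of
$L_n(\cdot,k_0)$. Since $\eta$ is small, $\lambda\le\epsilon\le\bDel\le1$. In
particular $\log(nM)\le n$. By \eqref{crit},
\begin{equation}\label{l1}
|v_\pm|_1\sqrt{\log(nM)/n}\le\epsilon^2\qquad\text{on }\cV .
\end{equation}

\subsection{The criterion as a function of an unordered sample}
A \emph{point} is a triple $z=(x,r,\pm)$ consisting of a regressor, a residual
and a regime label. Its loss is
\[
\ell(z,\alpha)=(x'v_\pm)^2-2r\,x'v_\pm\ \ge\ -r^2 .
\]
For a finite multiset $\cS$ of points, define
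\[
F(\cS,\alpha)=\sum_{z\in\cS}\ell(z,\alpha)
+n\lambda\sum_{j\le2M}w_j(\cS)(|\alpha_j|-|\alpha_{0j}|),\qquad
G(\cS)=\min_{\alpha\in\cV}F(\cS,\alpha).
\]
Here $w_j(\cS)=K_1^{-1}\vee(n^{-1}\sum_{z\in\cS}x_j^2)^{1/2}$ for $j\le M$, and
$w_{M+j}(\cS)$ is defined in the same way from the points labelled $-$. For the
plain penalty all weights equal $K$. Minimizers are always chosen as measurable
functions of the multiset.

We need two properties. First, by the Lipschitz bound behind \eqref{pen},
adding a multiset $\mathcal A$ of points gives, on $\cV$,
\begin{equation}\label{add}
\Big|F(\cS\cup\mathcal A,\alpha)-F(\cS,\alpha)
-\sum_{z\in\mathcal A}\ell(z,\alpha)\Big|
\le K_1\epsilon^2\max_{j\le M}\sum_{z\in\mathcal A}x_j^2 .
\end{equation}
The left side vanishes for the plain penalty. Second, if $\alpha^*$ attains
$G(\cS)$, then on $\cV$,
\begin{equation}\label{convex}
F(\cS,\alpha)\ge G(\cS)+\sum_{z\in\cS}(x'v_\pm-x'v_\pm^*)^2 .
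\end{equation}
Indeed, $F$ minus the last sum is convex and has the same directional
derivatives as $F$ at $\alpha^*$, so it too is minimized at $\alpha^*$.

Let $\cD_k$ consist of the $n$ points with regressor $X_i$, residual
$Y_i-(\bX(k)\alpha_0)_i$, and label $-$ if $i\le k$ and $+$ otherwise. On
$\mathbb B$,
\begin{equation}\label{decomp}
n\{L_n(\alpha,k)-L_n(\alpha_0,k_0)\}=F(\cD_k,\alpha)+Z_k+P_k .
\end{equation}
Hence, on $\mathbb B$, $\wh k$ minimizes $G(\cD_k)+Z_k+P_k$. Our task is to
show that $G(\cD_k)$ changes little with $k$.

We treat $k\ge k_0$, where $Z_k=\sum_{i\in W_k}(a_i^2-2a_iU_i)$. The penalty
enters only through \eqref{add}, \eqref{convex} and its dependence on the
multiset alone. So the case $k\le k_0$ follows by exchanging the two labels and
changing the sign of $a_i$.

\subsection{Surrogate points}
Fix $T\ge1$ and $1\le h\le n_+-k_0$. Until the end of the proof of
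Lemma~\ref{l:key}, constants may also depend on $T$. Index the observations
$k_0+1,\dots,k_0+h$ by $i=1,\dots,h$, and call them the window. Let $\cO$ be the
multiset of the other points of $\cD_{k_0}$. It is independent of the window.

Given $X_i$, and independently of everything else, draw $\wt X_i^\pm$ from
$\mu_\pm$ conditioned on $\Pi x=\Pi X_i$. By Assumption~\ref{a:overlap}, the law
of $\wt X_i^\pm$ is at most $K\mu_\pm$. Hence
$\|\gamma'\wt X_i^\pm\|_{\psi_2}\le C|\gamma|_\Sigma$.

The difference $X_i-\wt X_i^\pm$ lies in
$\mathcal L=\ker\Pi\cap\operatorname{range}\Sigma$. Let the columns of $O$ be an
orthonormal basis of $\Sigma^{-1/2}\mathcal L$, with the inverse taken on the
range. Put $\zeta_i^\pm=O'\Sigma^{-1/2}(X_i-\wt X_i^\pm)$ and
$A=O'\Sigma^{1/2}$. Then
\begin{equation}\label{lowdim}
(X_i-\wt X_i^\pm)'\gamma=(\zeta_i^\pm)'A\gamma,\qquad
|A\gamma|_2\le|\gamma|_\Sigma ,
\end{equation}
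and $\zeta_i^\pm$ has at most $K$ coordinates, each with $\psi_2$ norm at most
$C$.

Define
\[
\bar a_i=\operatorname{sign}(a_i)(|a_i|\wedge T)1\{|U_i|\le T\},\qquad
r_i^-=U_i-\bar a_i,\qquad r_i^+=U_i,
\]
and the surrogate points $z_i^\pm=(\wt X_i^\pm,r_i^\pm,\pm)$. Given the
regressors, the density of $r_i^-$ is at most $1+e^{2T^2}$ times the standard
normal density, because the shifted mass lands in $[-2T,2T]$. Therefore, with
$1/\rho=K(1+e^{2T^2})$,
\begin{equation}\label{minor}
\rho\cdot\operatorname{law}(\wt X_i^\pm,r_i^\pm)\le\mu_\pm\otimes N(0,1).
\end{equation}
Also $\E\bar a_i^2\le C\bDel^2$. So for any function $u$ of
$(X_i,\wt X_i^-,\wt X_i^+)$,
\begin{equation}\label{mean}
|\E r_i^\pm u|\le C\bDel(\E u^2)^{1/2}.
\end{equation}

The next lemma says that no $\alpha\in\cV$ can overfit a sample of order $n$
such points by much. Put $t=1/200$ and
$\phi(z,\alpha)=e^{-t\ell(z,\alpha)}-1$.

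\begin{lem}\label{l:unif}
Let $\rho n/(2K)\le N\le2n$. Let $(y_l^-,y_l^+)$, $l\le N$, be independent pairs
of points, each distributed as one of the pairs $(z_i^-,z_i^+)$. With
probability at least $1-Cn^{-8}$, for all $\alpha\in\cV$, all $0\le l_0\le N$
and both signs,
\begin{equation}\label{unif}
\sum_{l\le N}\phi(y_l^\pm,\alpha)\le CN\epsilon\bDel,\qquad
\sum_{l>l_0}\{\ell(y_l^-,\alpha)-\ell(y_l^+,\alpha)\}\le CN\epsilon\bDel .
\end{equation}
\end{lem}

\begin{proof}
Fix a sign and write $y_l^\pm=(x_l,r_l,\pm)$. By Lemma~\ref{l:iso} and
\eqref{l1}, $\sum_l(x_l'v_\pm)^2\le CN\epsilon^2$ on $\cV$. By Bernstein's
inequality,
$|\sum_{l>l_0}(r_lx_l-\E r_lx_l)|_\infty\le C\sqrt{n\log(nM)}$ for all $l_0$.
Both statements hold with the required probability. With \eqref{l1} and
\eqref{mean}, they give the second inequality in \eqref{unif}.

For the first, write $\phi(y_l^\pm,\alpha)=\phi_l(x_l'v_\pm)$, where
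$\phi_l(u)=e^{tr_l^2-t(r_l-u)^2}-1$. We can realize $y_l^\pm$ together with a
standard normal $U_l^\circ$, independent of $x_l$, such that
$|r_l|\le|U_l^\circ|+T$. Put $\Lambda_l=\exp\{2t(U_l^\circ)^2+2tT^2\}$.
Differentiation gives
\[
\phi_l(0)=0,\qquad\phi_l'(0)=2tr_l,\qquad
|\phi_l'|\le\Lambda_l,\qquad\phi_l''\le\Lambda_l .
\]
By Taylor's formula and \eqref{mean},
$\E\phi_l(x_l'v_\pm)\le C(\epsilon\bDel+\epsilon^2)$ on $\cV$.

It remains to bound the centered sum. Let $\varrho=\epsilon^2/\lambda$ and
$b=C_1\varrho\sqrt{N\log(nM)}$, so that $b\le CC_1N\epsilon^2$. For each
$\alpha\in\cV$ the sum has variance at most $CN\varrho^2$, which is at most
$b^2/8$ for large $C_1$. Symmetrization for probabilities
\citep[Lemma 2.3.7]{VW} then gives
\[
\PP\Big(\sup_{\cV}\Big|\sum_l(\phi_l-\E\phi_l)\Big|>b\Big)\le4\PP(S>b/4),
\qquad S=\sup_{\cV}\Big|\sum_l\varepsilon_l\phi_l(x_l'v_\pm)\Big|,
\]
where the $\varepsilon_l$ are independent random signs. Apply the contraction
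inequality \citep[Theorem 4.12]{LT} given the points, and then integrate out
everything except $U^\circ$. For $y>0$,
\[
\E[e^{yS/2}\mid U^\circ]
\le\E\Big[\exp\Big(y\varrho\Big|\sum_l\varepsilon_l\Lambda_lx_l\Big|_\infty\Big)
\Bigm|U^\circ\Big]
\le2M\exp\Big(Cy^2\varrho^2\sum_l\Lambda_l^2\Big).
\]
The variables $\Lambda_l^2$ are i.i.d.\ with a finite sixteenth moment. So
$\sum_l\Lambda_l^2\le CN$ outside an event of probability $CN^{-8}$. When this
bound holds, Chernoff's inequality gives $\PP(S>b/4\mid U^\circ)\le2n^{-8}$ for
large $C_1$.
\end{proof}

\subsection{The main lemma}
Put
\[
\theta=h\epsilon\bDel+\epsilon\sqrt h+B\epsilon^2,\qquad
E_j=\sum_{i\le j}(a_i-\bar a_i)^2 .
\]

\begin{lem}\label{l:key}
On an enlarged probability space there is a random variable $\xi\ge0$ such that
\[
|G(\cD_{k_0+j})-G(\cD_{k_0})|\le\big(\sqrt{E_j}+\sqrt\xi\big)^2
\qquad(0\le j\le h),
\]
and, for all $x>0$,
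\begin{equation}\label{tail}
\PP(\xi>x)\le\frac{e^{C\theta}-1}{e^{cx}-1}+\frac C{n^3}\Big(1+\frac1x\Big).
\end{equation}
\end{lem}

\begin{proof}
Call a nonnegative variable \emph{small} if it is at most $\xi_1+\xi_2$, where
$\xi_1,\xi_2\ge0$, $\E e^{c\xi_1}\le e^{C\theta}$ and $\E\xi_2\le Cn^{-3}$.
Small variables satisfy \eqref{tail}, by Markov's inequality. After a change of
constants, both smallness and \eqref{tail} are preserved by sums of boundedly
many terms. Define the surrogate samples
\[
\cS_j=\cO\cup\{z_i^-:i\le j\}\cup\{z_i^+:i>j\},\qquad0\le j\le h .
\]

\medskip\noindent\textbf{Step 1. The fit that omits the window.}
Let $\wt\alpha$ attain $G(\cO)$, with errors $\wt v_\pm$. It is independent of
the window. Let $\omega=0$ for the plain penalty, and otherwise let
\[
\omega=K_1\epsilon^2\max_{l\le M}\sum_{i\le h}
\{X_{il}^2+(\wt X_{il}^-)^2+(\wt X_{il}^+)^2\}.
\]
Let $\Omega$ be the sum of $\omega$ and, for both signs, of the four quantities
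\[
\sum_{i\le h}(\wt v_\pm'\wt X_i^\pm)^2,\quad
\epsilon^2\sum_{i\le h}|\zeta_i^\pm|_2^2,\quad
\max_{j\le h}\Big|\sum_{i\le j}r_i^\pm\wt v_\pm'\wt X_i^\pm\Big|,\quad
\epsilon\max_{j\le h}\Big|\sum_{i\le j}r_i^\pm\zeta_i^\pm\Big|_2 .
\]
We claim that $\E e^{c\Omega}\le e^{C\theta}$. By H\"older's inequality we may
treat the terms one at a time.

For bounded regressors, $\omega\le Ch\epsilon^2$. Otherwise
$\E e^{c\omega/\epsilon^2}\le Me^{Ch}$, and Jensen's inequality gives
$\log\E e^{c\omega}\le\epsilon^2(Ch+\log M)$. Now condition on $\cO$. The first
two quantities are sums of $h$ independent terms with $\psi_1$ norm at most
$C\epsilon^2$, so they contribute $Ch\epsilon^2$. In the last two, taken
coordinate by coordinate, the means contribute at most $Ch\epsilon\bDel$ by
\eqref{mean}. The centered increments have $\psi_1$ norm at most $C\epsilon$. By
Doob's inequality, the maximum $S$ of the absolute centered partial sums
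satisfies $\E e^{yS}\le8e^{Ch\epsilon^2y^2}$ for $0<y\le c/\epsilon$. Take
$y=c\max\{1,(\epsilon\sqrt h)^{-1}\}$ and apply Jensen's inequality to get
$\log\E e^{cS}\le C(\epsilon\sqrt h+h\epsilon^2)$. This proves the claim.

By \eqref{add}, for a constant $C_2$ and all $j$,
\begin{equation}\label{upper}
G(\cS_j)\le F(\cS_j,\wt\alpha)\le G(\cO)+C_2\Omega .
\end{equation}

\medskip\noindent\textbf{Step 2. Copies of the surrogates in an outer block.}
Fix a sign $\pm$. Let $g=1+\lfloor\rho n/(2Kh)\rfloor$ and $N=gh$, so that
$\rho n/(2K)\le N\le2n$. Let $\pi_i$ be the law of $(\wt X_i^\pm,r_i^\pm)$. By
\eqref{minor}, there is a probability measure $\pi_i^\circ$ with
\[
\mu_\pm\otimes N(0,1)=\rho\pi_i+(1-\rho)\pi_i^\circ .
\]
Generate the regressor--error pairs of the block $I_\pm$ one after another, as
follows. Let $i$ be the first window index that has fewer than $g-1$ copies so
far. Toss an independent coin with success probability $\rho$. On success, draw
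the observation from $\pi_i$ and call it a \emph{copy} of $i$. On failure, draw
it from $\pi_i^\circ$. Once every index has $g-1$ copies, draw from
$\mu_\pm\otimes N(0,1)$.

Given the past, each observation has law $\mu_\pm\otimes N(0,1)$, and the
construction uses only the laws $\pi_i$. So the joint law of the data is
unchanged. At most $\rho n/(2K)$ successes are needed in at least $n/K$ tosses.
Hence all copies are obtained with probability at least $1-e^{-\rho n/(8K)}$.

Complete each copy of $i$ to a pair distributed as $(z_i^-,z_i^+)$ by drawing
the missing member from its conditional law. The added member is not part of the
data. Group $i$ consists of the original pair $(z_i^-,z_i^+)$ and these $g-1$
pairs, listed in an independent uniformly random order. Let $\iota_i$ be the
position of the original. Let $\cF^\pm$ be generated by the coins, the points of
$\cO$ that are not copies, and the $h$ lists.

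Suppose that all copies are obtained. Given the coins, the groups and the other
points of $\cO$ are independent, and the pairs within a group are i.i.d.
Therefore, \emph{given $\cF^\pm$, the positions $\iota_1,\dots,\iota_h$ are
independent and uniform on $\{1,\dots,g\}$}. Let $\cE^\pm\in\cF^\pm$ be the
event that all copies are obtained and that the $N$ pairs, listed group by
group, satisfy \eqref{unif}. By Lemma~\ref{l:unif},
$\PP(\cE^\pm)\ge1-Cn^{-8}$. The two blocks are disjoint, so the construction can
be carried out for both signs on one space.

\medskip\noindent\textbf{Step 3. The two extreme splits.}
Take $\cS=\cS_h$ if the sign is $-$, and $\cS=\cS_0$ if it is $+$. On $\cE^\pm$,
the multiset $\cS$ consists of the points of $\cO$ that are not copies and the
$\pm$ members of all $N$ pairs. It does not depend on the positions $\iota_i$,
and so neither does its minimizer $\alpha^*$. Put
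$V=-\sum_{i\le h}\ell(z_i^\pm,\alpha^*)$. On $\cE^\pm$, by \eqref{unif},
\[
\E[e^{tV}\mid\cF^\pm]
=\prod_{i\le h}\Big\{1+\frac1g\sum_{\text{group }i}\phi(y^\pm,\alpha^*)\Big\}
\le\exp\Big(\frac{CN\epsilon\bDel}{g}\Big)\le e^{C\theta}.
\]
Let $\Gamma=G(\cO)+C_2\Omega-G(\cS)$, which is nonnegative by \eqref{upper}. By
\eqref{add}, $G(\cO)\le F(\cO,\alpha^*)\le G(\cS)+V+\omega$. So
$\Gamma\le V+C\Omega$. The Cauchy--Schwarz inequality and Step 1 now give
$\E\exp(c\Gamma1_{\cE^\pm})\le e^{C\theta}$. Off $\cE^\pm$ we use
$V\le\sum_i(r_i^\pm)^2$. The expectation of this sum over the complement of
$\cE^\pm$ is at most $Cn\cdot n^{-4}$. Thus $\Gamma$ is small. It follows that
$|G(\cS_0)-G(\cO)|$ and $|G(\cS_h)-G(\cO)|$ are small.

\medskip\noindent\textbf{Step 4. All splits at once.}
Let $\cF_j$ be generated by $\cF^+$ and the positions $\iota_1,\dots,\iota_j$
for the sign $+$. On $\cE^+$, the multisets $\cS_0$ and $\cS_j$ and the
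minimizer $\alpha_j^*$ for $\cS_j$ are determined by $\cF_j$. By \eqref{add},
\[
G(\cS_h)\le F(\cS_h,\alpha_j^*)\le G(\cS_j)
+\sum_{i>j}\{\ell(z_i^-,\alpha_j^*)-\ell(z_i^+,\alpha_j^*)\}+2\omega .
\]
Conditioning on $\cF_j$ replaces each summand by its group average. On $\cE^+$
these averages add up to at most $C\theta$, by \eqref{unif}. Hence, on $\cE^+$,
\[
G(\cS_0)-G(\cS_j)\le\E[\Xi\mid\cF_j],\qquad
\Xi=|G(\cS_0)-G(\cS_h)|+2\omega+C\theta .
\]
By Steps 1 and 3, $\Xi$ is small, say $\Xi\le\xi_1+\xi_2$. Apply Doob's maximal
inequality to the nonnegative martingales $\E[e^{c\xi_1}-1\mid\cF_j]$ and
$\E[\xi_2\mid\cF_j]$. With Jensen's inequality, this shows that
$\max_j\E[\Xi\mid\cF_j]$ satisfies \eqref{tail}. Combining this with Step 3 and
\eqref{upper}, we conclude that
\[
\xi_0=\Omega+\max_{0\le j\le h}|G(\cS_j)-G(\cO)|
\]
satisfies \eqref{tail}.

\medskip\noindent\textbf{Step 5. Return to the data.}
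Fix $j$. Using the sign $-$ for $i\le j$ and $+$ for $i>j$, define vectors in
$\mathbb R^h$ by
\[
r_i=r_i^\pm,\quad u_i=v_\pm'\wt X_i^\pm,\quad
d_i=v_\pm'(X_i-\wt X_i^\pm),\quad q_i=(a_i-\bar a_i)1\{i\le j\}.
\]
The window contributes the loss $|u+d|_2^2-2(r-q)'(u+d)$ to $\cD_{k_0+j}$ and
the loss $|u|_2^2-2r'u$ to $\cS_j$. By \eqref{lowdim}, $|d|_2^2\le\Omega$ and
$|r'd|\le C\Omega$ on $\cV$. Since $|q|_2^2=E_j$, \eqref{add} gives, on $\cV$,
\begin{equation}\label{compare}
\big|F(\cD_{k_0+j},\alpha)-F(\cS_j,\alpha)-2u'(q+d)-|q+d|_2^2+E_j\big|
\le C\Omega .
\end{equation}
Let $\wt u$ and $u^*$ be the values of $u$ at $\wt\alpha$ and $\alpha_j^*$. Then
$|\wt u|_2^2\le\Omega$. By \eqref{convex} and \eqref{upper},
$|\wt u-u^*|_2^2\le C\xi_0$. So $|u^*|_2^2\le C\xi_0$. By \eqref{convex} again,
for every $\alpha\in\cV$,
\begin{align*}
F(\cS_j,\alpha)+2u'(q+d)+|q+d|_2^2
&\ge G(\cS_j)+|u-u^*+q+d|_2^2+2(q+d)'u^*\\
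&\ge G(\cO)-C\sqrt{E_j\xi_0}-C\xi_0 .
\end{align*}
With \eqref{compare}, this bounds $G(\cD_{k_0+j})$ from below. Taking
$\alpha=\wt\alpha$ in \eqref{compare} bounds it from above. Together,
\[
|G(\cD_{k_0+j})-G(\cO)|\le E_j+C\sqrt{E_j\xi_0}+C\xi_0 .
\]
Since $E_0=0$, the lemma follows with $\xi$ a large multiple of $\xi_0$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t:rate}]
Take $T=1$. Fix $h\le n_+-k_0$ with $H=h\bDel^2\ge1$, and put
$S=h\Delta\bDel\ge H$. We show that
\begin{equation}\label{scale}
\PP(\mathbb B,\ h/2<\wh k-k_0\le h)\le Ce^{-cH}+Cn^{-3}.
\end{equation}

We have $a_i^2-(a_i-\bar a_i)^2\ge a_i\bar a_i\ge0$. Choose $C_1$ so that
$\E a_i^21\{|a_i|>C_1\Delta\}\le\Delta^2/(2K)$. When $|a_i|\le C_1\Delta$ and
$|U_i|\le1$, we have $a_i\bar a_i\ge ca_i^2\bDel/\Delta$. So
Assumption~\ref{a:random}(ii) gives
$\sum_{i\le\lceil h/2\rceil}\E a_i\bar a_i\ge4c_1S$ for some $c_1>0$. Also
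$\|a_i\bar a_i\|_{\psi_1}\le C\Delta\bDel$ and
$\|a_iU_i\|_{\psi_1}\le C\Delta$. By Bernstein's inequality and \eqref{pen}, the
following hold on $\mathbb B$ outside an event of probability $Ce^{-cH}$:
\begin{gather*}
\sum_{i\le\lceil h/2\rceil}a_i\bar a_i\ge3c_1S,\qquad
\max_{j\le h}\Big|2\sum_{i\le j}a_iU_i\Big|\le c_1S,\\
E_h\le\sum_{i\le h}a_i^2\le Ch\Delta^2,\qquad
\max_{j\le h}|P_{k_0+j}|\le Ch\lambda|\delta_0|_1 .
\end{gather*}
By \eqref{delta}, the last bound is at most $C\sqrt\eta\,S$, which is at most
$c_1S$ for small $\eta$. Hence
\begin{equation}\label{drift}
Z_{k_0+j}-E_j-|P_{k_0+j}|\ge c_1S\qquad(h/2<j\le h).
\end{equation}

If $\wh k=k_0+j$ for such a $j$, then
$G(\cD_{\wh k})+Z_{\wh k}+P_{\wh k}\le G(\cD_{k_0})$. Lemma~\ref{l:key} and
\eqref{drift} give $c_1S\le C\sqrt{h\Delta^2\xi}+\xi$. Since
$S^2=h\Delta^2H$, this forces $\xi\ge cH$. On the other hand,
$\theta\le C\sqrt\eta\,H$. So \eqref{tail} gives \eqref{scale} when $\eta$ is
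small enough.

We may assume that $x\ge1$. Sum \eqref{scale} over the $O(\log n)$ distinct
values $h=2^l\wedge(n_+-k_0)$, $l\ge0$, for which $h\bDel^2\ge x$, and argue in
the same way to the left of $k_0$. This gives the tail bound. Integrating it
and using $|\wh\tau-\tau_0|\le1$ gives the bound on the mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
Here $\bDel\asymp\Delta$. Fix $x>0$ and let
$h=\lceil x/\Delta^2\rceil\wedge(n_+-k_0)$. Then
\[
\E E_h\le\sum_{i\le h}\E a_i^2(1\{|a_i|>T\}+1\{|U_i|>T\})\le C(1+x)/T^2,
\]
where $C$ does not depend on $T$. For each fixed $T$ we have $\theta\to0$, so
$\xi\to_p0$ by \eqref{tail}. Let first $n$ and then $T$ tend to infinity in
Lemma~\ref{l:key}, on both sides of $k_0$. By \eqref{pen} and \eqref{delta},
the largest $|P_k|$ in the same range is $O_p(\sqrt\eta)$. Therefore
\[
\max_{k\in\mathbb K,\ |k-k_0|\le x/\Delta^2}
|G(\cD_k)-G(\cD_{k_0})+P_k|\to_p0 .
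\]
By Theorem~\ref{t:rate}, $\Delta^2|\wh k-k_0|=O_p(1)$. The same holds for
$\wt k$, by \eqref{drift} and the same dyadic sum. On $\mathbb B$, $\wh k$
minimizes $G(\cD_k)-G(\cD_{k_0})+P_k+Z_k$, and the minimum equals
$-\mathrm{LR}(k_0)$ by \eqref{decomp}. The first two claims follow.

In case (i), $\wh k-k_0$ and $\wt k-k_0$ are tight. For fixed $j\ne l$, the
difference $Z_{k_0+j}-Z_{k_0+l}$ is normal given $X$, and the reciprocal of its
conditional variance is $O_p(1)$. Hence $1/|Z_{k_0+j}-Z_{k_0+l}|=O_p(1)$. Since
$Z_{\wh k}-Z_{\wt k}=o_p(1)$, we get $\PP(\wh k\ne\wt k)\to0$.

In case (ii), the variables $a_i/\Delta_0$ are uniformly sub-Gaussian. By the
law of large numbers and the functional central limit theorem,
$Z_{k_0+\lfloor u/\Delta_0^2\rfloor}$ converges weakly to $|u|-2\mathbb W(u)$ on
compact sets. The limit has a unique minimizer, and $\Delta_0^2(\wh k-k_0)$ is a
tight approximate minimizer. The argmax theorem \citep[Theorem 3.2.2]{VW} gives
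its limit law. Similarly,
$\mathrm{LR}(k_0)\to_d\max_u\{2\mathbb W(u)-|u|\}$. This is the larger of two
independent exponential variables with mean $2$.
\end{proof}

\section{Proofs for Section \ref{sec:fixed}}\label{app:fixed}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
(i) We apply Lemma~\ref{l:basic} with $\Sigma=I_M$, $\nu=m^{-1/2}$ and $k_*=0$.
Conditions \eqref{D1} and \eqref{D3} follow from Assumption~\ref{a:fixed} and
\eqref{pen}. For \eqref{D2} we use Maurey's sampling argument. Let $\gamma^\circ$
be the average of $m$ independent vectors, each equal to
$|\gamma|_1\operatorname{sign}(\gamma_j)e_j$ with probability
$|\gamma_j|/|\gamma|_1$, where $e_j$ is the $j$th unit vector. Then
$\cM(\gamma^\circ)\le m$ and $\E\gamma^\circ=\gamma$. For any matrix $A$,
\[
0\le\E|A\gamma^\circ|_2^2-|A\gamma|_2^2\le|\gamma|_1^2\max_j|Ae_j|_2^2/m .
\]
Apply Assumption~\ref{a:fixed}(i) to $\gamma^\circ$, take expectations, and use
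this display with $A=I_M$, $X/\sqrt n$ and $X_\pm/\sqrt n$. This gives
\eqref{D2}. Since $\kappa(J)\ge1$, we have $R\le2s\lambda^2$. So
$\nu^2R\le c\lambda^2$ for large $C_0$, and the first inequality follows.

On $\mathbb A$, the first-order conditions give
$|\langle\bX^{(j)}(\wh k),\wh f-f_0\rangle_n|\ge3\lambda w_j(\wh k)/8$ whenever
$\wh\alpha_j\ne0$. For any set $J$ of at most $m$ such indices,
Assumption~\ref{a:fixed}(i) yields
\[
c\lambda^2|J|\le\sum_{j\in J}\langle\bX^{(j)}(\wh k),\wh f-f_0\rangle_n^2
\le2K\|\wh f-f_0\|_n^2 .
\]
Thus $|J|\le C_1s$, where $C_1$ does not depend on $m$. If $C_0\ge2C_1$, it
follows that $\cM(\wh\alpha)\le C_1s\le m/2$.

(ii) In this part, $c$ and $C$ do not depend on $C_0$. Fix $h\le n_+-k_0$ and
let $I=W_{k_0+h}$. Let $\wt L(\alpha)$ be $L_n(\alpha,k_0)$ computed with $U_i$
replaced by $0$ for $i\in I$, and let $\wt\alpha$ minimize it. Then $\wt\alpha$
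is independent of $(U_i)_{i\in I}$. The event $\mathbb A$ for the modified
errors also has probability at least $1-6n^{-3}$, so the proof of (i) applies to
$\wt\alpha$. Outside an event of probability $Cn^{-3}$, both $\wh\alpha$ and
$\wt\alpha$ therefore have at most $C_1s$ nonzero entries and lie in the ball
$|v|_1\le Cs\lambda$, and
\begin{equation}\label{score}
\max_{k_0\le k\le k_0+h}\Big|\sum_{i\in W_k}U_iX_i\Big|_\infty
\le C\lambda\sqrt{nh}.
\end{equation}
For large $C_0$ the radius of this ball is at most $\Delta$.

Suppose that $\wh k=k$ with $h/2<k-k_0\le h$. The function
$\Psi(\alpha)=n\{L_n(\alpha,k)-\wt L(\alpha)\}$ equals
\begin{multline*}
\sum_{i\in W_k}\{(U_i-a_i-X_i'v_-)^2-(X_i'v_+)^2\}
+\sum_{i\in I\setminus W_k}(U_i^2-2U_iX_i'v_+)\\
+n\lambda\{|\bD(k)\alpha|_1-|\bD(k_0)\alpha|_1\}.
\end{multline*}
Assumption~\ref{a:fixed}(ii) implies
\begin{equation}\label{window}
\sum_{i\in I}(X_i'\gamma)^2\le Kh|\gamma|_1^2 .
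\end{equation}
By \eqref{pen}, \eqref{score}, \eqref{window} and Assumption~\ref{a:fixed}(iii),
$\Psi$ is Lipschitz for the $\ell_1$ norm on the ball, with constant
$C(\lambda\sqrt{nh}+h\Delta)$. The vector $d=\wh\alpha-\wt\alpha$ has at most
$2C_1s\le m$ nonzero entries. Use in turn Assumption~\ref{a:fixed}(i),
convexity as in \eqref{convex}, and $\wt L(\wt\alpha)\le\wt L(\wh\alpha)$:
\[
\frac{cn}{s}|d|_1^2\le n\|\bX(k)d\|_n^2
\le n\{L_n(\wt\alpha,k)-L_n(\wh\alpha,k)\}
\le\Psi(\wt\alpha)-\Psi(\wh\alpha).
\]
Hence $|d|_1\le C(s/n)(\lambda\sqrt{nh}+h\Delta)$. By \eqref{score},
\begin{equation}\label{stable}
\Big|\sum_{i\in W_k}U_iX_i'(\wh\delta-\wt\delta)\Big|
\le Ch(s\lambda^2+s\lambda\Delta)\le Ch\Delta^2/C_0 .
\end{equation}

Next, $L_n(\wh\alpha,k)\le L_n(\wh\alpha,k_0)$ and \eqref{pen} give
\[
2\sum_{i\in W_k}U_iX_i'\wh\delta\ge
\sum_{i\in W_k}\{(a_i+X_i'\wh v_-)^2-(X_i'\wh v_+)^2\}-Ch\lambda|\wh\delta|_1 .
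\]
Here $|\wh v_\pm|_1\le C\Delta/C_0$ and
$\lambda|\wh\delta|_1\le\lambda(\sqrt s+1)\Delta\le2\Delta^2/C_0$. For large
$C_0$, Assumption~\ref{a:fixed}(iii), \eqref{window} and \eqref{stable} imply
\[
\sum_{i\in W_k}U_iX_i'\wt\delta\ge ch\Delta^2 .
\]
Given $\wt\delta$, the left side is a Gaussian random walk in $k$ with total
variance at most $Ch\Delta^2$. By L\'evy's inequality, it reaches this level
with probability at most $2e^{-ch\Delta^2}$. Summing over dyadic $h$ on both
sides of $k_0$, as in the proof of Theorem~\ref{t:rate}, completes the proof.
\end{proof}

\section{Proofs for Section \ref{sec:lower}}\label{app:lower}

The following calculation is of the type used by \citet{Ver} and \citet{CG}.

\begin{lem}\label{l:mix}
Let $N\le n$, $M_1\ge M/3$, $1\le s_0\le M^{1/3}$ and $0<b^2\le\log M/(6n)$. Let
$\mathbf G$ be an $N\times M_1$ standard Gaussian matrix, $S$ a uniform subset
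of $\{1,\dots,M_1\}$ of size $s_0$, and $U\sim N(0,I_N)$, all independent. If
$M$ exceeds an absolute constant, then the law of
$(\mathbf G,b\mathbf G1_S+U)$ is within total variation distance $1/100$ of the
law $P_*$ of $(\mathbf G,(1+s_0b^2)^{1/2}U)$.
\end{lem}

\begin{proof}
For one row and fixed $S$, the likelihood ratio with respect to $P_*$ is that of
a standard bivariate normal pair with squared correlation
$\varrho^2=s_0b^2/(1+s_0b^2)$ against an independent pair. By Mehler's formula,
the inner product of the ratios for two sets $S_1$ and $S_2$ is
\[
\sum_{l\ge0}\Big(\frac{\varrho^2|S_1\cap S_2|}{s_0}\Big)^l
=\Big(1-\frac{b^2|S_1\cap S_2|}{1+s_0b^2}\Big)^{-1}\le1+b^2|S_1\cap S_2| .
\]
Let $S_1$ and $S_2$ be independent copies of $S$. Exponential moments of a
hypergeometric variable are at most those of the corresponding binomial
\citep[Theorem 4]{Hoe}. So the $\chi^2$ divergence satisfies
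\[
1+\chi^2\le\E e^{nb^2|S_1\cap S_2|}
\le\Big(1+\frac{s_0}{M_1}M^{1/6}\Big)^{s_0}\le\exp(3M^{-1/6}).
\]
The total variation distance is at most $\sqrt{\chi^2}/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
In each part we construct two priors, supported on splits $k_1$ and $k_2$, whose
data distributions are within total variation distance $1/3$. Under one of them,
any estimator then misses $k_0$ by at least $|k_1-k_2|/2$ with probability at
least $1/3$.

(i) Let $s_0=\lfloor s/3\rfloor\ge s/5$ and $b^2=\Delta^2/(2s_0)$, so that
$b^2\le\log M/(6n)$. Draw $S_1$ and $S_2$ independently and uniformly, each of
size $s_0$, from the two halves of $\{1,\dots,M\}$. Put
$\beta_0+\delta_0=b1_{S_1}$ and $\beta_0=b1_{S_2}$. These coefficients satisfy
the stated constraints. Apply Lemma~\ref{l:mix} to each regime. The data
distribution is within $2/100$ of a law that does not depend on $k_0$. Take
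$k_1=n/4$ and $k_2=3n/4$.

(ii) Let $s_0=s-1$, $b=\sqrt{\log M/(6n)}$ and $d=\Delta/(2bs_0)$. For small $c$
we have $d\le1$ and $m\le n$. Put
\[
h=\big\lfloor\min\{n/2,\ n/(d^2m)\}\big\rfloor\ge1,\qquad
k_1=n/4,\qquad k_2=k_1+h .
\]
Then $h/(2n)\ge c\min\{1,s\lambda_0^2/\Delta^2\}$. For $n_-<i\le n_+$, set
$X_{i1}=1$ and $X_{ij}=d\,1\{i\le k_2\}$ for $j\ge2$. Fill the outer blocks with
independent standard normal entries.

Take $\delta_0=\Delta e_1$, and let $S$ be a uniform subset of $\{2,\dots,M\}$
of size $s_0$. The two priors are
\[
(\beta_0,k_0)=(b1_S,k_1)\qquad\text{and}\qquad(\beta_0,k_0)=(-b1_S,k_2).
\]
Under both, $\E Y_i=\Delta/2$ for $k_1<i\le k_2$ and $\E Y_i=0$ for
$k_2<i\le n_+$, whatever $S$ is. The middle block therefore carries no
information. After subtracting $\Delta X_{i1}$ from $Y_i$ on $I_-$, the outer
blocks follow the model of Lemma~\ref{l:mix} with $b$ or $-b$. Hence the total
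variation distance given $X$ has expectation at most $2/100$. By Markov's
inequality, it is at most $1/3$ with probability at least $0.94$.

Parts (ii) and (iii) of Assumption~\ref{a:fixed} hold with constant $1$. If
$\cM(\gamma)\le m$, the middle block contributes at most
$\gamma_1^2+2d^2hm|\gamma|_2^2/n\le3|\gamma|_2^2$ to $\|X\gamma\|_n^2$. Since
$m\log M/n$ is small, Lemma~\ref{l:iso} applied to the outer blocks gives part
(i) of the assumption, with an absolute $K$, with probability at least $1/2$.
Some realization of $X$ has both this property and the total variation bound. We
take it as the fixed design.
\end{proof}

\end{document}
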